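\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ipotesi}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spanna}{\operatorname{span}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}[1]{\langle #1\rangle}
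\newcommand{\Pt}[1]{\llbracket #1\rrbracket}

\title[Lower bounds for the singular set of $Q$-maps]{Superquadratic lower bounds for singularities of harmonic $Q$-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(m-2)$-dimensional Minkowski content of the multiplicity $Q$ singular points of a Dirichlet-minimizing $Q$-valued map is bounded in terms of its frequency $\Lambda$. We show that the quadratic dependence on $\Lambda$ suggested by classical harmonic functions is false. For all $m\geq3$, $Q\geq2$ and $\eps>0$ we construct minimizers on a Euclidean ball whose branch points of multiplicity $Q$ have $(m-2)$-dimensional measure at least $\Lambda^{4-\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

Almgren's Dirichlet-minimizing $Q$-valued maps are the linear model for the branching of area-minimizing currents. He proved in \cite{Alm} that their singular set has codimension at least two. De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV} showed that this set is rectifiable and estimated its part of highest multiplicity. A different proof of rectifiability, which also gives uniqueness of tangent maps almost everywhere, is due to Krummel and Wickramasekera \cite{KW}. This note concerns the size of the constant in the estimate of \cite{DMSV}.

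We follow the notation of \cite{DS0}. Thus $\mathcal A_Q(\R^n)$ is the space of unordered $Q$-tuples $\sum_i\Pt{P_i}$ of points of $\R^n$. All our maps $u:\Omega\subset\R^m\to\mathcal A_Q(\R^n)$ have average zero and are not identically $Q\Pt0$. For a minimizer of this kind, the set of singular points of multiplicity $Q$ and the frequency function are
\[
\Delta_Q=\{x: u(x)=Q\Pt0\},\qquad I(r)=\frac{r\int_{B_r}|Du|^2}{\int_{\de B_r}|u|^2}.
\]
The \emph{branch set} $\cB_u$ is the closed set of points near which $u$ is not a superposition of single-valued harmonic maps.

\begin{theorem}[{\cite{DMSV}}]\label{t:DMSV}
If $u:B_{64}\to\mathcal A_Q(\R^n)$ is Dirichlet-minimizing and $I(64)\leq\Lambda$, then $\Delta_Q$ is countably $(m-2)$-rectifiable and
\begin{equation}\label{e:DMSV}
|B_\rho(\Delta_Q)\cap B_{1/8}|\leq C(m,n,Q,\Lambda)\,\rho^2\qquad\forall\rho>0 .
\end{equation}
\end{theorem}

The hypothesis in \cite{DMSV} is stated for a smoothed frequency. This is a weighted average of $I$ over smaller radii, so it is at most $I(64)$.

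The proof of Theorem \ref{t:DMSV} uses compactness and gives no rate in $\Lambda$, but there is a natural candidate. If $h$ is harmonic, then $\Pt{\nabla h}+\Pt{-\nabla h}$ is a minimizer and $\Delta_2$ is the critical set of $h$. The example $h=\sin(kx_1)\sin(kx_2)e^{\sqrt2kx_3}$ shows that the constant grows at least like $\Lambda^2$. Lin \cite{Lin} conjectured that the quadratic rate is the right one for singular sets of solutions of elliptic equations. For critical sets of harmonic functions, Naber and Valtorta \cite{NV} obtained the bound $C^{\Lambda^2}$, Shen and Zhuge \cite{SZ} a near-quadratic bound, and the sharp bound $C\Lambda^2$ on the Hausdorff measure has just been proved in \cite{Sharp}. The optimal form of Theorem \ref{t:DMSV} would thus be
\begin{equation}\label{e:conj}
|B_\rho(\Delta_Q)\cap B_{1/8}|\leq C(m,n,Q)\,\Lambda^2\rho^2\qquad\forall\Lambda\geq1 .
\end{equation}

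Our main result disproves \eqref{e:conj} in every dimension $m\geq3$, and by almost two powers of $\Lambda$.

\begin{theorem}\label{t:main}
Let $m,n\geq3$, $Q\geq2$ and $\eps>0$. For every sufficiently large $\Lambda$ there is a Dirichlet-minimizing map $u:B_{64}\subset\R^m\to\mathcal A_Q(\R^n)$ with $I(64)\leq\Lambda$, $\cB_u\subset\Delta_Q$ and
\[
\cH^{m-2}(\cB_u\cap B_{1/8})\geq\Lambda^{4-\eps}.
\]
In particular the best constant in \eqref{e:DMSV} is not $O(\Lambda^p)$ for any $p<4$.
\end{theorem}

The last assertion follows because $\cH^{m-2}(E)\leq C(m)\liminf_{\rho\to0}\rho^{-2}|B_\rho(E)|$ for every bounded set $E$.

The metric in Theorem \ref{t:main} is Euclidean, the maps minimize among all competitors, and away from $\cB_u$ their sheets are gradients of harmonic functions. So the failure of the quadratic bound is caused by branching alone. We prove no new upper bound, and we do not know whether $4$ is the optimal exponent in any dimension.

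\section{Main statements and plan of the paper}

\subsection{Preliminaries}
The construction takes place in $\R^3$, within the following class.

\begin{definition}
A \emph{two-valued harmonic gradient} on an open set $\Omega\subset\R^3$ is a continuous map $u:\Omega\to\mathcal A_2(\R^3)$ which, near each point where $u\neq2\Pt0$, equals $\Pt{\nabla h}+\Pt{-\nabla h}$ for some harmonic function $h$.
\end{definition}

The next lemma is a known calibration argument; compare \cite{Sta,LPZ}.

\begin{lemma}\label{l:min}
A two-valued harmonic gradient $u$ belongs to $W^{1,2}_{\rm loc}$, and $u+(Q-2)\Pt0$ is Dirichlet-minimizing in every ball compactly contained in $\Omega$.
\end{lemma}

\begin{proof}
Where $|u|>0$ we have $\Delta|u|^2=2|Du|^2$. So $\Delta\chi(|u|^2)\geq2\chi'(|u|^2)|Du|^2$ for every smooth convex $\chi$ vanishing near $0$. Letting $\chi'\uparrow1$, we see that $|Du|^2\mathbf 1_{\{|u|>0\}}$ is locally integrable. Multiply $u$ by a cutoff in $|u|/\delta$ and let $\delta\to0$. This gives $u\in W^{1,2}_{\rm loc}$, with $Du=0$ a.e.\ on the zero set.

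For a map $f:\R^3\to\R^3$ we have
\[
|Df|^2=|\operatorname{curl}f|^2+(\dv f)^2+\mathcal N(Df),\qquad \mathcal N(Df)=\dv\big((Df)f-f\dv f\big).
\]
By Stokes' theorem for multivalued graphs \cite{DS2}, every Lipschitz $Q$-valued $f$ satisfies
\[
\int\varphi\sum_i\mathcal N(Df_i)=-\int\nabla\varphi\cdot\sum_i\big((Df_i)f_i-f_i\dv f_i\big)\qquad\forall\varphi\in C_c^\infty .
\]
Lipschitz truncation by the maximal function \cite{DS0} extends this identity to $W^{1,2}$. Taking $\varphi=1$ near a ball, we find that the integral of $\sum_i\mathcal N(Df_i)$ over the ball is the same for all competitors. The other two terms are nonnegative, and they vanish a.e.\ for our map.
\end{proof}

\subsection{Admissible weights and main steps}
We will prescribe, roughly, the logarithm $\Phi$ of $|u|$. For a symmetric matrix $H$ and a two-dimensional linear subspace $\Pi$ (a \emph{plane}), let $\tr_\Pi H$ be the trace of the quadratic form $H$ restricted to $\Pi$.

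\begin{definition}
A pair $(\ba,H)$ is \emph{admissible} if $\tr_\Pi H>0$ for all planes $\Pi$, or if $\ba\neq0$ and $\tr_\Pi H>0$ for some plane $\Pi\ni\ba$. A function $\Phi$ is admissible at $x$ if $(\nabla\Phi(x),\nabla^2\Phi(x))$ is admissible. The point $x$ is \emph{indefinite} if $\tr_\Pi\nabla^2\Phi(x)\leq0$ for some plane $\Pi\ni\nabla\Phi(x)$.
\end{definition}

Our weights vary on many scales. We describe them by a local length $\sigma$ and a local large parameter $\lambda$.

\begin{ipotesi}\label{a:w}
$\cK$ is a compact set of admissible pairs and $M\geq1$. The functions $\Phi\in C^3(B_4)$, $\sigma:B_4\to(0,1]$ and $\lambda:B_4\to[\lambda_0,\infty)$ satisfy
\[
(\sigma\lambda^{-1}\nabla\Phi,\ \sigma^2\nabla^2\Phi)\in\cK,\qquad \sigma^3|\nabla^3\Phi|\leq M\lambda^{-1},\qquad\sigma\lambda\leq1 .
\]
Moreover $\sigma(y)/\sigma(x)$ and $\lambda(y)/\lambda(x)$ lie in $[M^{-1},M]$ whenever $|y-x|\leq\sigma(x)\lambda(x)/M$.
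\end{ipotesi}

Theorem \ref{t:main} splits into a geometric step and an analytic step.

\begin{theorem}\label{t:weights}
For every $\eps>0$ there are $\cK$, $M$ and $c,\vartheta\in(0,1)$ with the following property. Let $\lambda_0\geq1$, $i\geq1$ and $N=\lambda_0^2\vartheta^{-i}$. Then there are $\Phi,\sigma,\lambda$ as in Assumption \ref{a:w} such that
\begin{itemize}
\item[(a)] $|\Phi|\leq N/c$, $\lambda^2\leq N$ and $\sigma\geq cN^{-1/c}$;
\item[(b)] there are disjoint balls $B_{c\ell_j}(x_j)\subset B_{10^{-3}}$, centered at indefinite points, with $\lambda(x_j)=\lambda_0$, $\sigma(x_j)=\ell_j/\lambda_0$ and $\sum_j\ell_j\geq c\,\vartheta^{-(4-\eps)i}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:real}
There is $C=C(\cK,M)$ such that, under Assumption \ref{a:w} with $\lambda_0\geq C$, there is a two-valued harmonic gradient $u$ on $B_2$ with $|u|\leq\sigma^{-1}\lambda^Ce^\Phi$ and
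\[
\cH^1\big(\cB_u\cap B_{C\sigma}(x)\big)\geq\sigma\lambda^{-C},\qquad\sup_{B_{C\sigma}(x)}|u|e^{-\Phi}\geq\lambda^{-C}
\]
for every indefinite point $x\in B_1$. In the last two inequalities $\sigma$ and $\lambda$ are evaluated at $x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:weights} with $\eps/2$. Fix $\lambda_0$ so large that Theorem \ref{t:real} applies and $C/\lambda_0\leq c$. With constants independent of $i$, the resulting map satisfies
\[
\sup_{B_2}|u|\leq e^{CN},\qquad\sup_{B_{10^{-3}}}|u|\geq e^{-CN},\qquad\cH^1(\cB_u\cap B_{10^{-3}})\geq cN^{4-\eps/2}.
\]
Add $Q-2$ copies of $\Pt0$, regard $\R^3$ as a subspace of $\R^n$, and extend the map as a constant in $m-3$ further variables. It is minimizing by Lemma \ref{l:min}, by projection in the target, and by Fubini's theorem. Its branch set lies in $\Delta_Q$ and has $\cH^{m-2}$ measure at least $cN^{4-\eps/2}$ in $B_{1/512}$.

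Let $\bar H(r)$ be the mean of the subharmonic function $|u|^2$ on $\de B_r$. Then $\bar H(1)\geq e^{-CN}$ and $\bar H(3/2)\leq e^{CN}$. Since $r(\log\bar H)'=2I(r)$ is nondecreasing \cite{DS0}, we get $I(1)\leq C_1N$. Choose the largest $i$ with $C_1N\leq\Lambda$, so that $N\geq c\Lambda$, and dilate by the factor $64$.
\end{proof}

\subsection{Plates and necks}
Admissibility is a form of H\"ormander's bracket condition \cite{Hor}. It provides localized approximate solutions of size $e^\Phi$. For equations with variable coefficients one can superpose such solutions and absorb the error into the coefficients. This method goes back to Pli\'s \cite{Plis}. Combined with corrugations of the weight, it underlies the recent counterexamples to Yau's nodal bound for smooth metrics \cite{OA1,OA2}. Designing the weight first, on many scales, is an idea we take from this line of work.

Here there are no coefficients to perturb. Instead we use the fact that a nondegenerate zero of $\nabla h$ can be opened into a small branching loop, a \emph{neck}, as in the work of Yan \cite{Yan}; see also \cite{Don}. From a distance a neck acts on $h$ as a point charge. Its size is free, but its position and sign are dictated by $h$. The main new step is to build an approximate solution, supported in thin \emph{plates}, whose critical points carry enough such charges to cancel any small error.

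\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s:weights} proves Theorem \ref{t:weights}.
\item Section \ref{s:plates} constructs the approximate solution.
\item Section \ref{s:linear} contains the main estimate, which allows us to solve Poisson's equation modulo charges of the permitted signs.
\item Section \ref{s:necks} constructs necks from harmonic maps into a tripod.
\item Section \ref{s:exact} proves Theorem \ref{t:real} by a fixed point argument.
\end{itemize}

\section{Construction of the weights}\label{s:weights}

Fix a small $\gamma>0$. Let $g:(0,\infty)\to[0,2]$ be smooth, with $g=0$ on $[1,\infty)$ and $g(S)=1+|\log S|^{-\gamma}$ for $S\leq S_0:=e^{-2}$. Set $G(S)=-\int_S^1g(s)\,\frac{ds}{2s}$. Let $b$ be a smooth even convex function with $b=0$ on $[-1,1]$ and $b(2)>1$. Then $b'^2\leq Cb$ on $[-2,2]$.

For $r,\delta\in(0,1)$ we define a \emph{tube} $T$ and a \emph{well} $W\in C_c^\infty(T)$ by
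\[
T=\{(t,x')\in\R\times\R^2:|t|<2,\ |x'|<r\},\qquad W=G\big(\delta+b(t)+|x'|^2/r^2\big).
\]
We first show that wells can be inserted in suitable functions. We then create many such places around the axis of each well, and iterate.

\begin{lemma}\label{l:well}
Given $M_0\geq1$ there are $\kappa,r_0\in(0,1)$, independent of $\delta$, with the following property. Let $r\leq r_0$. Suppose that at a point of $\overline T$
\[
M_0^{-1}\leq\de_tf\leq M_0,\qquad|\nabla_{x'}f|\leq M_0r,\qquad|\nabla^2f|\leq M_0,
\]
and $\tr_\Pi\nabla^2f\geq M_0^{-1}$ for all planes $\Pi\ni e_t$. Then $F=f+\kappa rW$ is admissible at that point.
\end{lemma}

\begin{proof}
Let $\varrho=|x'|/r$ and $S=\delta+b+\varrho^2$. Let $e_t,e_\varrho,e_\theta$ be the cylindrical frame, chosen arbitrarily on the axis. Put $\bv=\frac r2\nabla S=\varrho e_\varrho+\frac r2b'e_t$. Then $\nabla F=\nabla f+\kappa g\bv/S$. Writing $v^\Pi$ for the projection of a vector $v$ on $\Pi$ and using $b''\geq0$, we find
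\begin{equation}\label{e:trace}
\tr_\Pi\nabla^2F\geq\tr_\Pi\nabla^2f+\frac{\kappa}{rS}\big(gB+2g'|\bv^\Pi|^2\big),\qquad B:=2-|e_t^\Pi|^2-\frac{2|\bv^\Pi|^2}S .
\end{equation}
We choose first $\kappa$ and then $r_0$ small.

\emph{Case $S\geq S_0$.} Take $\Pi=\spanna(\nabla F,e_\theta)$. It makes an angle $O(r+\kappa g)$ with $\spanna(e_t,e_\theta)$. So $\tr_\Pi\nabla^2f\geq1/(2M_0)$ and $|\bv^\Pi|\leq C(r+\kappa g)$. The parenthesis in \eqref{e:trace} is at least $g-C(r^2+\kappa^2g^2)\geq-Cr^2$, and the trace is positive.

\emph{Case $S<S_0$ and $\varrho^2\leq S/4$.} Now $g\geq1$, $g'>0$ and $|\bv|^2\leq S/3$. Hence $B\geq1/3$, and the trace is positive for all planes.

\emph{Case $S<S_0$ and $\varrho^2>S/4$.} Here $e_\varrho\cdot\nabla F\geq\kappa/2-M_0r>0$. Take
\[
\Pi=\spanna(\nabla F,e_\theta)=\spanna(\cos\phi\,e_\varrho+\sin\phi\,e_t,\ e_\theta).
\]
Then $|\bv^\Pi|^2\leq(S-b)\cos^2\phi+Cr\sqrt{Sb}\,|\sin\phi|$, and so
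\[
B\geq\sin^2\phi+\frac{2b}S\cos^2\phi-Cr\sqrt{b/S}\,|\sin\phi|\geq\tfrac14\sin^2\phi .
\]
If $|\sin\phi|\geq\frac12$, the parenthesis in \eqref{e:trace} is at least $\frac1{16}$. Otherwise $|\bv^\Pi|^2\geq S/16$, and the parenthesis is at least $Sg'/8=\frac\gamma8|\log S|^{-1-\gamma}\geq cS$. In both cases the trace is at least $c\kappa/r-2M_0>0$.
\end{proof}

Now let $(\rho,\theta,y)$ be cylindrical coordinates, and consider the \emph{ring}
\[
\mathcal R=\{1<\rho<11,\ |y|<4r\}.
\]
Choose $\lfloor1/r\rfloor$ equally spaced rays from the origin in the plane $y=0$. Along each ray place a copy of $T$, with $t+6$ equal to the distance along the ray. For small $r$ these tubes are disjoint and have distance at least $r$ from $\de\mathcal R$.

\begin{lemma}\label{l:ring}
There are $A,C,\kappa>0$ such that, for small $r$ and all $\delta$, there is $\Psi\in C_c^\infty(\mathcal R)$ with the following property. Let $f=\Theta(\log\rho)+e$ on $\overline{\mathcal R}$, where
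\begin{equation}\label{e:ringhyp}
1\leq\Theta'\leq2,\qquad Ar^2\leq\Theta''\leq1,\qquad|\Theta'''|\leq1,\qquad\|\nabla e\|_{C^2}\leq r^2 .
\end{equation}
Then $f+\Psi$ is admissible on $\overline{\mathcal R}$. In each tube,
\begin{equation}\label{e:tube}
f+\Psi=\kappa rW+\tilde f\qquad\text{with}\quad|\nabla\tilde f|+|\nabla^2\tilde f|+r|\nabla^3\tilde f|\leq C .
\end{equation}
\end{lemma}

\begin{proof}
We make three successive additions to $f$.

First add $r^2\chi_1(\rho)\alpha_1(y/r)$. Here $\chi_1\in C_c^\infty(1,11)$ equals $1$ on $[2,10]$, and $\alpha_1\in C_c^\infty(-4,4)$ equals $5s^2$ for $|s|\leq3$. The new function $f_1$ has gradient $\rho^{-1}\Theta'e_\rho+O(r)e_y+O(r^2)$. In the frame $e_\rho,e_\theta,e_y$ its Hessian is
\[
\operatorname{diag}\big(\rho^{-2}(\Theta''-\Theta'),\ \rho^{-2}\Theta',\ \chi_1\alpha_1''\big),
\]
up to $O(r)$ in the $(\rho,y)$ entries and $O(r^2)$ in the others. The trace on $\spanna(\nabla f_1,e_\theta)$ is $\rho^{-2}\Theta''+O(r^2)$, which is positive if $A$ is large.

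Next, along each ray add $r^2\chi_2(t)\alpha_2(x'/r)$. Here $\chi_2\in C_c^\infty((-3,3),[0,1])$ equals $1$ on $[-2,2]$. The function $\alpha_2$ is supported in the disc of radius $2$, has $\|\nabla^2\alpha_2\|\leq1$, and equals $c_1|x'|^2$ on the unit disc, for a small $c_1>0$. The supports of these terms are disjoint and lie in the region where $\chi_1\alpha_1''=10$. On them the gradient of the new function $\tilde f$ is $\rho^{-1}\Theta'e_t+O(r)$, and the trace on $\spanna(e_t,e_y)$ is at least $8-O(r)$. So $\tilde f$ is admissible. In $\overline T$, every plane containing $e_t$ has trace at least $2c_1-O(r)$.

Thus Lemma \ref{l:well} applies with an absolute $M_0$, and we finally add $\kappa rW$ in each tube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weights}]
Fix a large integer $J$, and set
\[
r=J^{-1/2-\gamma},\qquad\delta=e^{-15J},\qquad\vartheta=\kappa r .
\]
We construct functions $F_i$, together with tubes and rings of generation $i$. Each tube or ring is a copy of $T$ or $\mathcal R$ dilated by a factor $\ell$, its \emph{unit}. In a tube of generation $i$, rescaled to $T$, the function $\vartheta^{-i}F_i$ will have the form \eqref{e:tube}.

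\medskip
{\bf Step 1. Iteration.} Generation $0$ has a single tube, centered at the origin, with unit $\ell_*=10^{-4}$. Let
\[
F_0(\ell_*t,\ell_*x')=\tfrac12(t+3)^2+\tfrac12|x'|^2+\kappa rW .
\]
This is admissible everywhere by Lemma \ref{l:well}, where we may take the same $M_0$ as above.

Consider a tube of generation $i$ and unit $\ell$, and an integer $j$ with $J\leq j<2J$. Rescale by $\ell'=\ell re^{-3j}$, and take cylindrical coordinates around the axis of the tube. In the part $|t|\leq1$ of the tube, and for $1\leq\rho\leq11$,
\[
\vartheta^{-i-1}F_i=\Theta_j(\log\rho)+e,\qquad\Theta_j(s)=G(e^{2s-6j}),\qquad\|\nabla e\|_{C^2}\leq C(\delta e^{6j}+e^{-3j})\leq Ce^{-3J}.
\]
Since $\Theta_j''=2\gamma(6j-2s)^{-1-\gamma}$, the hypotheses \eqref{e:ringhyp} hold for large $J$. Stack $\lfloor\ell/(4r\ell')\rfloor$ disjoint rings of unit $\ell'$ along this part of the tube. In each of them add the rescaled copy of $\vartheta^{i+1}\Psi$. Rings with different $j$ are disjoint because $11<e^3$. Doing this for all $j$ and all tubes defines $F_{i+1}$, and the rings and tubes of generation $i+1$.

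For each $j$, the units of the new tubes inside a tube of unit $\ell$ add up to at least $\ell/(16r^2)$. So the units of all tubes of generation $i$ add up to at least $\ell_*(J/16r^2)^i$. As $J\to\infty$,
\[
\frac{\log(J/16r^2)}{\log(1/\vartheta)}\longrightarrow\frac{2+2\gamma}{1/2+\gamma}.
\]
We fix $\gamma$ and then $J$ so that the quotient exceeds $4-\eps$. From now on constants may depend on $J$.

\medskip
{\bf Step 2. Uniformity.} Let $\Phi=NF_i$. Given $x$, let $i(x)\leq i$ and $\ell(x)$ be the generation and unit of the smallest ring containing $x$. If there is none, put $i(x)=0$ and $\ell(x)=\ell_*$. Define
\[
\lambda^2=N\vartheta^{i(x)},\qquad\sigma=\ell(x)/\lambda .
\]
Up to a rotation, $(\sigma\lambda^{-1}\nabla\Phi,\sigma^2\nabla^2\Phi)$ is the pair of derivatives of $F_0(\ell_*\,\cdot)$ at a point of a fixed ball, or of $\Theta_j+e+\Psi$ at a point of $\overline{\mathcal R}$, with $e$ as in \eqref{e:ringhyp}. The closure of the set of such pairs is compact, and it consists of admissible pairs because the proof of Lemma \ref{l:ring} is pointwise. The bound on $\nabla^3\Phi$ follows in the same way.

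A ring contained in a ring of unit $\ell$ has distance at least $r\ell$ from the boundary of the latter. Units of consecutive generations have ratio in $[re^{-6J},1]$. Hence $|y-x|\leq c\ell(x)$ implies that $|i(y)-i(x)|\leq1$ and that $\ell(y)$ is comparable to $\ell(x)$. This proves Assumption \ref{a:w}. Claim (a) follows from $|F_i|\leq C\sum_j\vartheta^j$ and $\ell(x)\geq\ell_*(re^{-6J})^i$.

For (b), choose in each tube of generation $i$ a point with $t=0$ and $\varrho=2e^{-3J}$. There the rescaled function is $\Theta_J+e$. Its trace on the plane spanned by the gradient and the axis is $(\Theta_J''-\Theta_J')/4+O(r^2)<0$. So the point is indefinite, and the tube contains a ball of radius $c\ell$ around it.
\end{proof}

\section{Approximate solutions}\label{s:plates}

From now on Assumption \ref{a:w} is in force and $\lambda_0$ is large. Constants depend on $\cK$ and $M$. They may also depend on an integer $K$, which will be fixed as an absolute constant in Section \ref{s:exact}. We do not distinguish between the comparable values of $\sigma$ or $\lambda$ at nearby points. Set
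\[
R=\lambda^{1/20},\qquad\rho=\lambda^{-1/4},\qquad\omega=\log\log\lambda .
\]

\subsection{Plates}
By compactness there is $c_0>0$ such that each $(\ba,H)\in\cK$ satisfies one of two alternatives:
\begin{itemize}
\item[(I)] $\tr_\Pi H\geq2c_0$ for all planes $\Pi$;
\item[(II)] $|\ba|\geq c_0$ and $\tr_\Pi H\geq2c_0$ for some plane $\Pi\ni\ba$.
\end{itemize}
Around a point $x$ we use coordinates $x+\sigma X$, rotated so that $\sigma\nabla\Phi(x)=ke_3$ with $0\leq k\leq C\lambda$. With $H=\sigma^2\nabla^2\Phi(x)$ and $q(X)=\frac12X\cdot HX$,
\begin{equation}\label{e:taylor}
\Phi(x+\sigma X)=\Phi(x)+kX_3+q(X)+O(1)\qquad\text{for }|X|\leq CR .
\end{equation}

Call $x$ \emph{mixed} if $\tr_\Pi H\leq c_0$ for some plane $\Pi\ni\nabla\Phi(x)$. Indefinite points are mixed. At a mixed point (II) holds, so $k\geq c_0\lambda$, and the two eigenvalues of the form $H$ on $e_3^\perp$ differ by at least $c_0$. There we let $e_1$ be an eigenvector for the larger one. Thus $H_{11}+H_{33}\geq2c_0$. Because of the gap, the lines $\R e_2$ at two mixed points within distance $CR\sigma$ make an angle $O(R/\lambda)$.

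Choose a maximal family $\mathcal Y$ of mixed points $y\in\overline B_{7/2}$ such that the balls $B_\sigma(y)$ are disjoint. Each mixed point of $\overline B_{7/2}$ is within $C\sigma$ of $\mathcal Y$. In the coordinates at $y\in\mathcal Y$ write $z=X_3+iX_1$. The \emph{plate} of $y$ is
\[
\{|z|\leq R,\ |X_2-s|\leq10\rho\},
\]
where $s=s(y)\in[0,1]$ is chosen, one point at a time, so that the plates are pairwise disjoint. This is possible because at most $CR^3$ earlier plates are nearby. Each of them excludes a set of values of $s$ of length at most $C(\rho+R^2/\lambda)$, and $R^3\rho\to0$.

Within the plate we use the three heights
\begin{equation}\label{e:heights}
s_1=s,\qquad s_2=s+3\rho,\qquad s_3=s+6\rho+1/k .
\end{equation}
Write $q(X_1,0,X_3)=\Re(bz^2)+\frac14(H_{11}+H_{33})|z|^2$ with $b\in\mathbb C$. Introduce the conformal coordinate $Z=Z_3+iZ_1=z+bz^2/k$. For $\nu=1,2,3$ consider the harmonic function
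\begin{equation}\label{e:model}
h^\nu=e^{\Phi(y)}\Im\big[(X_2-s_\nu)F_1+F_0\big],\qquad F_1=e^{kZ},\qquad F_0=\frac{\lambda^{-5}k}{k+i\omega}\,e^{(k+i\omega)Z}.
\end{equation}
Its critical points are the solutions of $\sin kZ_1=0$ and $X_2-s_\nu=-\lambda^{-5}e^{i\omega Z}$. We call those with $|Z|\leq\omega$ \emph{nodes}, and give each of them a sign:
\begin{equation}\label{e:nodes}
Z_1=\frac{l\pi}k,\qquad Z_3=\frac{j\pi}\omega,\qquad X_2=s_\nu-(-1)^j\lambda^{-5}e^{-\omega Z_1},\qquad\varsigma=(-1)^{j+l}\qquad(j,l\in\mathbb Z).
\end{equation}
A ball of radius $\sigma$ contains at most $\lambda^2$ nodes. For a node $p$ put $r_p=\sigma\lambda^{-170}$. The balls $B_{2r_p}(p)$ are disjoint.

\subsection{The approximate solution}

\begin{proposition}\label{p:approx}
There is a smooth function $h_0$ on $B_4$ with
\[
|h_0|\leq Ce^\Phi,\qquad|\Delta h_0|\leq\sigma^{-2}\lambda^{-K-1}e^\Phi,
\]
which is harmonic in $B_{2r_p}(p)$ for every node $p$. Moreover, after a rotation,
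\begin{equation}\label{e:quadric}
\big|\varsigma_pM_p^{-1}\big(h_0(p+r_px)-h_0(p)\big)-P_p(x)\big|\leq\lambda^{-165}\qquad\text{for }|x|\leq2 .
\end{equation}
Here $\lambda^{-340}\leq M_pe^{-\Phi(p)}\leq1$, and $P_p=\alpha_1x_1^2+\alpha_2x_2^2-(\alpha_1+\alpha_2)x_3^2$ with $\alpha_1,\alpha_2\in[\lambda^{-6},1]$.
\end{proposition}

\begin{proof}
We cut off each function \eqref{e:model} inside its plate. Let $F$ be $F_0$ or $F_1$. For $|z|\leq2R$ and $|X_2|\leq2$ we have
\[
e^{\Phi(y)}|F|\leq Ce^{\Phi-c|z|^2},\qquad\Re(F'/F)\geq k/2 .
\]
Put $\mathcal IF(z)=\int_0^1F(z-t)\,dt$. For bounded $j\geq1$ and $|z|\leq R$,
\[
|\mathcal I^jF|\leq(2/k)^j|F|,\qquad(\mathcal I^jF)'=\mathcal I^{j-1}F+O(e^{-k/2}|F|).
\]
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Let $a(X_2)$ be the coefficient of $F$ in \eqref{e:model}, namely $1$ or $X_2-s_\nu$, multiplied by $\chi((X_2-s_\nu)/\rho)$. Replace the corresponding term of \eqref{e:model} by
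\[
\sum_{j=0}^{K'}\frac{(-\bar z/4)^j}{j!}\,\mathcal I^jF(z)\,a^{(2j)}(X_2).
\]
This changes nothing where $|X_2-s_\nu|\leq\rho/2$. When $\Delta=4\de_z\de_{\bar z}+\de_2^2$ is applied, the sum telescopes, leaving
\[
O\big(\rho^{-2}(R/k\rho^2)^{K'}|F|\big).
\]
Since $R/k\rho^2\leq C\lambda^{-9/20}$, this is small enough for large $K'=K'(K)$. Finally cut off between $|z|=R/2$ and $|z|=R$, with relative error $\lambda^Ce^{-cR^2}$. Let $h_0$ be the sum of the resulting functions, whose supports are disjoint.

At a node, the Hessian of $h^\nu$ in the variables $(Z_1,X_2,Z_3)$ is
\[
ke^{\Phi(y)+kZ_3}\begin{pmatrix}-\alpha&\pm1&0\\ \pm1&0&0\\0&0&\alpha\end{pmatrix},\qquad\alpha=\varsigma\,\omega\lambda^{-5}e^{-\omega Z_1}.
\]
So $\varsigma h^\nu$ has signature $(+,+,-)$, and the ratios of the moduli of its eigenvalues are at least $c\lambda^{-5}e^{-\omega^2}$. Also $\Phi(y)+kZ_3=\Phi(p)+O(\omega^2)$. Near the node the third derivatives in $X$ are at most $Ck^2$ times the norm of the Hessian. Taylor's formula gives \eqref{e:quadric} with $M_p=r_p^2\|\nabla^2h_0(p)\|$.
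\end{proof}

\section{Main estimate on the adjoint problem}\label{s:linear}

Fix a finite set $\cX\subset\overline B_{7/2}$ such that the balls $B_{\sigma/4}(x)$, $x\in\cX$, cover $\overline B_{7/2}$ and the balls $B_{c\sigma}(x)$ are disjoint. For a function $f$, write in the coordinates at $x$
\[
f_x(X)=e^{\Phi(x)+kX_3}f(x+\sigma X),\qquad L=\Delta-2k\de_3+k^2,
\]
so that $Lf_x=\sigma^2(\Delta f)_x$. Let $\beta\in C_c^\infty(B_{1/4})$ be radial and nonnegative, with integral $1$. Put $\beta_p=r_p^{-3}\beta((\cdot-p)/r_p)$. The goal of this section is the following.

\begin{proposition}\label{p:solve}
Suppose that $\int_{B_\sigma(x)}|E|e^{-\Phi}\leq\sigma\lambda^{-K}$ for all $x\in\cX$. Then there are a distribution $v$ on $B_3$ and numbers $\mathsf q_p$, indexed by the nodes, such that
\begin{gather}
-\Delta v=E+\sum_p\varsigma_p\mathsf q_p\beta_p\quad\text{in }B_3,\qquad0\leq\mathsf q_p\leq\sigma\lambda^{58-K}e^{\Phi(p)},\label{e:solve1}\\
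|\la{v,f}|\leq\sum_{x\in\cX}\sigma^3\lambda^{58-K}\|f_x\|_{C^{50}(B_1)}\qquad\forall f\in C_c^\infty(B_3).\label{e:solve2}
\end{gather}
\end{proposition}

We argue by duality. Fix $\psi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For a real function $w\in C_c^\infty(B_3)$ and $x\in\cX$ set
\[
\bA(x)=\sup_{\xi\in\R^3}|\widehat{\psi_0w_x}(\xi)|,\qquad
\bD(x)=\|Lw_x\|_{C^{50}(B_1)}+\sum_{p\in B_\sigma(x)}e^{\Phi(p)}\big(\varsigma_pw(p)\big)_- ,
\]
where $t_-=\max(-t,0)$. Convolution in $\xi$ shows that
\begin{equation}\label{e:wiener}
\sup_\xi|\widehat{\psi w_x}(\xi)|\leq C\|\psi\|_{C^4}\bA(x)\qquad\forall\psi\in C_c^\infty(B_{1/2}).
\end{equation}

\begin{lemma}\label{l:local}
For every $\eps>0$, if $\lambda_0$ is large enough, then for all such $w$ and $x$
\[
\bA(x)\leq\eps\max_{\substack{y\in\cX\\|y-x|\leq R\sigma}}e^{-|y-x|/\sigma}\big(\bA(y)+\lambda^{50}\bD(y)\big).
\]
\end{lemma}

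\subsection{Intuition for the proof}
Locally $w_x$ is a sum of waves $e^{ik\tau\cdot X}$, with $\tau$ a horizontal unit vector. The amplitude of each wave is almost holomorphic on the planes parallel to $\Pi_\tau=\spanna(e_3,\tau)$. If $\tr_{\Pi_\tau}H>0$, Liouville's theorem removes the wave. Otherwise the wave crosses a nearby plate. The alternating signs force $w$ to be small at the nodes, and the three heights \eqref{e:heights} distinguish the wave from its mirror image. So its amplitude vanishes on a line in each of those planes, and hence everywhere.

\subsection{Proof of Lemma \ref{l:local}}
Suppose the lemma fails along a sequence with $\lambda(x)\to\infty$. Normalize the maximum to be $1$, so that $\bA(x)>\eps$. In particular $x$ is within $\sigma$ of $B_3$. We pass to subsequences freely, and may assume that either all or none of the points $x$ are mixed.

If $x$ is mixed, we use the coordinates at a point $x'\in\mathcal Y$ within distance $C\sigma$. Otherwise let $x'=x$. Put $V=w_{x'}$, and assume that the forms $q$ converge.

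Let $y=x'+\sigma Y$ with $|Y|\leq cR$. The difference between the tangent affine functions of $\Phi$ at $x'$ and at $y$ has value $-q(Y)+O(1)$ at $y$. Its gradient in $X$ is $O(|Y|)$. By \eqref{e:wiener} and a partition of unity, for $|Y|\leq cR$ and $\psi\in C_c^\infty(B_1(Y))$ we get
\begin{equation}\label{e:growth}
\sup_\xi|\widehat{\psi V}(\xi)|\leq Ce^{-q(Y)+C|Y|}\|\psi\|_{C^4},\qquad
\|LV\|_{C^{50}(B_1(Y))}\leq C\lambda^{-50}e^{-q(Y)+C|Y|}.
\end{equation}
Also $\varsigma_pV(p)\geq-C\lambda^{-50}$ at the nodes in any fixed ball. Finally, $\bA(x)>\eps$ gives functions $\psi$ in a bounded subset of $C_c^\infty(\R^3)$, and frequencies $\xi$, with
\begin{equation}\label{e:nontrivial}
|\widehat{\psi V}(\xi)|\geq c>0 .
\end{equation}
Unless stated otherwise, test functions below are supported in a fixed ball, on which the constants may depend.

\medskip
{\bf Step 1. Ellipticity.} Let $d(\xi)$ be the distance from $\xi$ to the circle $\{|\xi|=k,\ \xi_3=0\}$, and write $\la d=1+d$. The symbol of $L$ has modulus
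\[
d(\xi)\big((|(\xi_1,\xi_2)|+k)^2+\xi_3^2\big)^{1/2}\geq c\,d(\xi)(k+|\xi|).
\]
Moreover $L(\psi V)=\psi LV+2\dv(V\nabla\psi)-V\Delta\psi-2kV\de_3\psi$. Induction and \eqref{e:growth} therefore give
\begin{equation}\label{e:elliptic}
|\widehat{\psi V}(\xi)|\leq C\la{d(\xi)}^{-j}\|\psi\|_{C^{4+2j}}\qquad(0\leq j\leq50).
\end{equation}
In particular $d(\xi)$ is bounded in \eqref{e:nontrivial}. By Fourier inversion, on fixed balls,
\begin{equation}\label{e:Cj}
\|V\|_{C^j}\leq C(1+k)^{j+1}\qquad(0\leq j\leq40).
\end{equation}

\medskip
{\bf Step 2. Bounded $k$.} In this case alternative (I) holds. The functions $e^{-kX_3}V$ converge to a harmonic function $w_\infty$ on $\R^3$, which is nonzero by \eqref{e:nontrivial}. By \eqref{e:growth} and the mean value property, $|w_\infty|\leq Ce^{-q+C|X|}$. The two smallest eigenvalues of $q$ have positive sum. So, in suitable orthonormal coordinates $(X',t)$,
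\[
|w_\infty|\leq Ce^{-a_1|X'|^2+a_2t^2}\qquad\text{with }0<a_2<a_1 .
\]
The Fourier transform of $w_\infty$ in $X'$ satisfies
\[
2\cosh(|\eta|T)\,\hat w_\infty(\eta,t)=\hat w_\infty(\eta,t+T)+\hat w_\infty(\eta,t-T).
\]
Choosing $T=|\eta|/2a_2$ gives $|\hat w_\infty(\eta,t)|\leq C_te^{-|\eta|^2/4a_2+|t||\eta|}$. Hardy's uncertainty principle states that a function which is $O(e^{-a_1|X'|^2})$, and whose transform is $O(e^{-|\eta|^2/4a})$ for some $a<a_1$, vanishes (see \cite{FS}). Hence $w_\infty=0$, a contradiction. From now on $k\to\infty$.

\medskip
{\bf Step 3. Directions of positive trace.} For a horizontal unit vector $\tau$, put $V_\tau=e^{-ik\tau\cdot X}V$ and $\zeta=X_3-i\tau\cdot X$. Then
\begin{equation}\label{e:dbar}
4k\,\de_{\bar\zeta}V_\tau=\Delta V_\tau-e^{-ik\tau\cdot X}LV .
\end{equation}
We claim that, if $\tr_{\Pi_\tau}H\geq c>0$, then
\begin{equation}\label{e:good}
\Big|\int V_\tau\psi\Big|\leq Ck^{-1}\|\psi\|_{C^6}.
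\end{equation}
Indeed, let $\Re(b_\tau\zeta^2)$ be the harmonic part of $q|_{\Pi_\tau}$. Let $\psi_1$ be $e^{b_\tau\zeta^2}$ times the Cauchy transform, in $\zeta$, of $e^{-b_\tau\zeta^2}\psi$. Then $\de_{\bar\zeta}\psi_1=\psi$, and the support of $\psi_1$ is bounded in the direction normal to $\Pi_\tau$. The derivatives of $\psi_1$ up to order $6$ are at most $C\|\psi\|_{C^6}e^{q-c|\zeta|^2}$. Cut $\psi_1$ off at $|\zeta|\sim cR$ and use it to test \eqref{e:dbar}. By \eqref{e:growth} we obtain the bound $C(k^{-1}+e^{-cR^2})\|\psi\|_{C^6}$, which proves \eqref{e:good}.

Now let $k\tau$ be a point of the circle nearest to the frequency in \eqref{e:nontrivial}. Then $V_\tau$ converges in distributions to some $V_\infty\neq0$, and $\de_{\bar\zeta}V_\infty=0$ by \eqref{e:dbar}. By \eqref{e:good}, the limit of $\tr_{\Pi_\tau}H$ is nonpositive. So $x$ is mixed, $x'\in\mathcal Y$, and $k$ is comparable to $\lambda$. Moreover $\tau_2$ has a nonzero limit. We will contradict $V_\infty\neq0$ using the plate of $x'$.

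\medskip
{\bf Step 4. Sampling.} We claim that for $\nu=1,2,3$ and every $\varphi\in C_c^\infty(\R^2)$,
\begin{equation}\label{e:sample}
\int V(X_1,s_\nu,X_3)\,\varphi(X_1,X_3)\,e^{-ik\tau_1X_1}\,dX_1\,dX_3\to0 .
\end{equation}
Let $U$ be the restriction of $V$ to the plane $X_2=s_\nu$, in the coordinates $(Z_1,Z_3)$. For $\varphi$ in a bounded subset of $C_c^\infty(\R^2)$ and $\eta=(\eta_1,\eta_3)$, put
\[
\mathcal T(\eta)=\int U\varphi\,e^{-i(\eta_1Z_1+\eta_3Z_3)}\,dZ .
\]
Since $Z=z+bz^2/k$, changing variables gives
\begin{equation}\label{e:restrict}
|\mathcal T(\eta)|\leq\int|\widehat{\psi_\eta V}(\eta_1,t,\eta_3)|\,dt,\qquad\|\psi_\eta\|_{C^j}\leq C_j(1+|\eta|/k)^j .
\end{equation}

We estimate sums of $|\mathcal T|$ over $1$-separated sets of frequencies. For $|\eta|\geq k^{1.1}$, \eqref{e:Cj} gives $|\mathcal T|\leq Ck^{41}|\eta|^{-40}$, and the sum is $O(k^{-0.8})$. For $2k\leq|\eta|\leq k^{1.1}$, use \eqref{e:restrict} and \eqref{e:elliptic} with $j=10$. Each of the $O(k^{2.2})$ terms is $O(k^{2.4-9})$. For $|\eta|\leq2k$ we have
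\begin{equation}\label{e:three}
|\mathcal T(\eta)|\leq
\begin{cases}
Ck^{-9}&\text{if }|\eta_1|\geq(1+c)k,\\
C\la{|\eta_3|}^{-2}&\text{if }|\eta_1|\leq(1-c)k,\\
Ck^{-1/4}\la{|\eta_3|}^{-2}&\text{if }|\eta_1|=k .
\end{cases}
\end{equation}
The first two bounds follow from \eqref{e:elliptic}; in the second, the line of integration meets the cylinder over the circle transversally.

For the third, recall that $\tr_{\Pi_{e_1}}H\geq2c_0$. On the line of integration, either $d\geq ck$ or the nearest point of the circle is in a direction to which \eqref{e:good} applies. Combining with \eqref{e:elliptic},
\[
|\widehat{\psi_\eta V}|\leq C\min\big(k^{-1}\la d^6,\ \la d^{-40}\big)\leq Ck^{-3/4}\la d^{-5}.
\]
Since $d\geq c(|\eta_3|+\min(t^2/k,|t|))$, the integral of $\la d^{-5}$ in $t$ is at most $C\sqrt k\,\la{|\eta_3|}^{-2}$. This proves \eqref{e:three}.

Consider the lattice $\Gamma=\frac\pi k\mathbb Z\times\frac\pi\omega\mathbb Z$, on which $\varsigma=e^{-i(kZ_1+\omega Z_3)}$. On bounded sets, its points are within $\lambda^{-4}$ of the nodes \eqref{e:nodes}. By \eqref{e:Cj} and the sign condition, $|U|\leq\varsigma U+o(1)$ there. So, for $\varphi\geq0$, Poisson summation gives
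\[
\frac{\pi^2}{k\omega}\sum_\Gamma\varphi|U|\leq\sum_{l,j\text{ odd}}\mathcal T(lk,j\omega)+o(1)=o(1).
\]
Consequently, for arbitrary $\varphi$,
\[
\sum_{l,j\in\mathbb Z}\mathcal T(k\tau_1+2lk,2j\omega)=\frac{\pi^2}{k\omega}\sum_\Gamma\varphi Ue^{-ik\tau_1Z_1}=o(1).
\]
As $|\tau_1|\leq1-c$, the terms with $(l,j)\neq(0,0)$ add up to $o(1)+O(\omega^{-2})$. Hence $\mathcal T(k\tau_1,0)\to0$. The factor $e^{ik\tau_1(Z_1-X_1)}$ and the Jacobian are bounded in $C^\infty_{\rm loc}$, so they can be absorbed into $\varphi$. This proves \eqref{e:sample}.

\medskip
{\bf Step 5. Conclusion.} Let $f(X_2)$ be the integral in \eqref{e:sample}, with $s_\nu$ replaced by $X_2$. After a cutoff outside a large interval, its Fourier transform is $\widehat{\psi V}(k\tau_1,t,0)$ for a fixed $\psi$. By \eqref{e:elliptic} this is $O\big((1+||t|-k|\tau_2||)^{-10}\big)$. Splitting the inversion integral at $t=0$, we write
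\[
f=e^{ik\tau_2X_2}f_++e^{-ik\tau_2X_2}f_-,
\]
with $f_\pm$ bounded in $C^1$. We may assume that $f_\pm$ converge uniformly and that $s_1,s_2,s_3\to s$. By \eqref{e:sample},
\[
f_+(s)+e^{-2ik\tau_2s_\nu}f_-(s)\to0\qquad(\nu=1,2,3).
\]
If $f_-(s)$ had a nonzero limit, the three exponentials would have the same limit. Since $s_1-2s_2+s_3=1/k$, this would give $e^{2i\tau_2}\to1$, which is impossible. Thus $f_+(s)\to0$.

The pairing of $V_\infty$ with $\varphi$ in the variables $(X_1,X_3)$ is the weak limit of $e^{-ik\tau_2X_2}f$, which is the limit of $f_+$. Apply this to the translates of $\varphi$. The convolution of $V_\infty$ with any test function of $(X_1,X_3)$ is then a continuous function on $\R^3$ vanishing on $\{X_2=s\}$. It is holomorphic on each plane parallel to the limit of $\Pi_\tau$, and each such plane meets $\{X_2=s\}$ in a line. So the convolution vanishes identically. Hence $V_\infty=0$, a contradiction. \qed

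\subsection{Proof of Proposition \ref{p:solve}}
Put $\mathsf w=\sigma\lambda^{7-K}$. For $y\in\cX$, the sum of $\mathsf w(x)e^{-|y-x|/\sigma}$ over $x\in\cX$ with $|y-x|\leq R\sigma$ is at most $C\mathsf w(y)$. Bound the maximum in Lemma \ref{l:local} by a sum and take $\eps=1/2C$. This yields
\[
\sum_\cX\mathsf w\bA\leq C\sum_\cX\mathsf w\lambda^{50}\bD .
\]
The mean value formula on balls of radius $\sigma/\lambda$, together with \eqref{e:wiener}, gives $\sup_{B_{1/4}}|w_x|\leq C\lambda^7(\bA(x)+\bD(x))$. Hence
\[
\Big|\int Ew\Big|\leq C\sum_\cX\sigma\lambda^{57-K}\bD .
\]
Also $|w(p)-\la{\beta_p,w}|\leq Cr_p^2\sup_{B_{r_p}(p)}|\Delta w|$, and each ball $B_\sigma(x)$ contains at most $\lambda^2$ nodes. Let $\mathcal P(f)$ be the right-hand side of \eqref{e:solve2}. We conclude that
\[
\int Ew\leq\mathcal P(-\Delta w)+\sum_p\sigma\lambda^{58-K}e^{\Phi(p)}\big(-\varsigma_p\la{\beta_p,w}\big)_+\qquad\forall w\in C_c^\infty(B_3).
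\]
The right-hand side is a sublinear functional of the pair $\big(-\Delta w,(-\varsigma_p\la{\beta_p,w})_p\big)$, and this pair determines $w$. By the Hahn--Banach theorem there are $v$ and $\mathsf q_p$, obeying the stated bounds, with
\[
\int Ew=\la{v,-\Delta w}-\sum_p\varsigma_p\mathsf q_p\la{\beta_p,w}.
\]
This is \eqref{e:solve1}. \qed

\section{Necks}\label{s:necks}

We next replace a point charge by an exact piece of a two-valued harmonic gradient. We write $|\mu|$ for the total mass of a nonnegative measure $\mu$.

\begin{proposition}\label{p:neck}
There are absolute constants $c,C>0$ with the following property. Let
\[
P=\alpha_1x_1^2+\alpha_2x_2^2-(\alpha_1+\alpha_2)x_3^2,\qquad\alpha_1,\alpha_2\in[\alpha,1],
\]
and let $0<\theta<\frac18$ and $0<\delta\leq c\alpha^2\theta^2$. To each $t\in[-2\delta,2\delta]$ and each Lipschitz function $g$ on $\de B_1$ with $|g-P|\leq\delta$ one can associate a function $\tilde h\in W^{1,2}(B_1)$, with trace $g$, such that:
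\begin{itemize}
\item[(a)] $\mu=-\Delta\tilde h$ is a nonnegative measure supported in $\overline B_\theta$, and it is weakly continuous with respect to $t$ and to uniform convergence of $g$;
\item[(b)] $\mu=0$ if $t=-2\delta$, and $|\mu|\geq c\delta^4$ if $t=2\delta$;
\item[(c)] $\Pt{\nabla\tilde h}+\Pt{-\nabla\tilde h}$ agrees a.e.\ with a two-valued harmonic gradient $u$, with $|u|\leq C$ on $B_{3/4}$ and $\cH^1(\cB_u)\geq c|\mu|^{1/2}$.
\end{itemize}
\end{proposition}

\subsection{Maps into a tripod}
The tripod is the union of the three nonnegative coordinate half-axes of $\R^3$, with its length metric $d$. A map into it is a triple $U=(U_1,U_2,U_3)$ of nonnegative functions, at most one of which is positive at each point. We use the following results of Gromov and Schoen \cite[Sections 1, 2, 5 and 6]{GS}; see also \cite{CL,TT}.
\begin{itemize}
\item[(T1)] Lipschitz boundary data on a ball have a unique energy-minimizing extension. It is locally Lipschitz, with interior bounds depending only on $\sup|U|$. The distance between two minimizers is subharmonic.
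\item[(T2)] Each $U_i$ is subharmonic, and each $U_i-\sum_{j\neq i}U_j$ is superharmonic.
\item[(T3)] There is a closed null set $S$ such that, near each point outside $S$, the map takes values in two of the half-axes, and the difference of the two corresponding components is harmonic. Moreover $|\nabla U|\to0$ at the points of $S$.
\end{itemize}
We also need a standard clean-up lemma, compare \cite[Theorem 5.1]{GS}.

\begin{lemma}\label{l:clean}
There is $\eps>0$ such that, if a minimizer satisfies $|U_1-U_2-x_1|+U_3\leq\eps$ on $\overline B_1$, then $U_3(0)=0$.
\end{lemma}

\begin{proof}
Let $B^j=B_{4^{-j}}$ and $m_j=4^j\sup_{B^j}U_3$. Let $H_j$ be the harmonic extension of $U_1-U_2$ from $\de B^j$. By (T2), $|U_1-U_2-H_j|\leq4^{-j}m_j$ in $B^j$. In particular $|H_j|\leq4^{-j}m_j$ where $U_3>0$.

Suppose $\de_1H_j\geq\frac12$ in $\frac12B^j$. Then $\{U_3>0\}$ occupies at most a fraction $Cm_j$ of that ball, so subharmonicity gives $m_{j+1}\leq Cm_j^2$. Also $|\nabla H_{j+1}-\nabla H_j|\leq Cm_j$ in $\frac12B^{j+1}$. For small $\eps$, induction gives $\de_1H_j\geq\frac12$ in $\frac12B^j$ and $m_j\leq2^{-j}\eps$ for all $j$.
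\end{proof}

\subsection{Proof of Proposition \ref{p:neck}}
A function $f$ which is nonnegative on $\{x_3=0\}$ has the \emph{lift}
\[
\big(f_+,\ f_-\mathbf 1_{\{x_3>0\}},\ f_-\mathbf 1_{\{x_3<0\}}\big).
\]
The map $U\mapsto U_1-U_2-U_3$ preserves energy, so the lift of a harmonic function is a minimizer. Let $U^0$ be the lift of $P$. Since $g-t>0$ on the equator, we can let $U$ be the minimizer whose boundary values are the lift of $g-t$. Set
\[
\tilde h=t+U_1-U_2-U_3 .
\]
By (T1), $d(U,U^0)\leq3\delta$, and $U$ depends continuously on $(g,t)$ in the uniform norm. By (T2), $\mu\geq0$, and $\tilde h$ is harmonic wherever $U_2$ or $U_3$ vanishes locally.

\medskip
{\bf Step 1. Support of $\mu$.} In the upper half-ball we have $U_3\leq3\delta$, and $|P|\leq3\delta$ wherever $U_3>0$. Suppose $U_3(x)>0$ at a point with $|x|=\theta$ and $x_3\geq0$. Then $x_3\geq c\alpha\theta$ and $|\nabla P(x)|\geq2\alpha\theta$. Rescale the ball $B_{c_1\alpha\theta}(x)$ and normalize $\nabla P(x)$. The hypothesis of Lemma \ref{l:clean} then holds with error $Cc_1+C\delta/(c_1\alpha^2\theta^2)$. For suitable $c_1$ and $c$ this is a contradiction.

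Near $\{x_3=0,\ |x|\geq\theta\}$ we have $P>3\delta$, so $U_2=U_3=0$ there. Thus the subharmonic function $U_3$ vanishes on the boundary of $\{x_3>0,\ \theta<|x|<1\}$, and hence in this region. The same holds for $U_2$ in the lower half. This proves (a).

\medskip
{\bf Step 2. Mass of $\mu$.} Let $h$ be the harmonic extension of $g$, so that $|h-P|\leq\delta$. If $t=-2\delta$, then $h-t>0$ on $\{x_3=0\}$. By uniqueness $U$ is the lift of $h-t$, and $\mu=0$.

Let $t=2\delta$. The values $U(0,0,\pm\frac12)$ lie on different half-axes, so $U$ vanishes at a point of the segment between these two points. There $\tilde h=2\delta$ and $h\leq\delta$. The function $\tilde h-h$ is nonnegative and uniformly Lipschitz in $B_{3/4}$. Hence
\[
c\delta^4\leq\|\tilde h-h\|_{L^1(B_1)}\leq C|\mu| .
\]

\medskip
{\bf Step 3. Length of the branch set.} By (T3), $\pm\nabla\tilde h$ agrees a.e.\ with a two-valued harmonic gradient $u$, which is bounded on $B_{3/4}$ by (T1). In particular $|\mu|\leq C$. Also $\cB_u\subset\overline B_\theta$.

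Suppose $\cH^1(\cB_u)<\eta$, with $\eta$ smaller than an absolute constant. Cover $\cB_u$ by finitely many balls whose radii add up to at most $2\eta$. By merging them we may assume that their closures are disjoint and contained in $B_{1/2}$. Their complement in $B_1$ is simply connected. So there $u=\Pt{\mathbf V}+\Pt{-\mathbf V}$, for a single-valued divergence-free field $\mathbf V$ which equals $\pm\nabla\tilde h$ near $\de B_{1/2}$. The flux of $\mathbf V$ through $\de B_{1/2}$ is $\pm|\mu|$. It equals the total flux through the small spheres, so $|\mu|\leq C\eta^2$. This proves (c). \qed

\section{Exact solutions}\label{s:exact}

We finally choose the necks so that their charges are those required by Proposition \ref{p:solve}.

\begin{proof}[Proof of Theorem \ref{t:real}]
Call a node \emph{inner} if it lies in $B_{5/2}$. Near such a node we use the normalization of \eqref{e:quadric}. For a function $f$ near $p$ and a function $E$ on $B_1$, write
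\[
T_pf(x)=\varsigma_pM_p^{-1}\big(f(p+r_px)-h_0(p)\big),\qquad E^{(p)}=\varsigma_pM_pr_p^{-2}E\big((\cdot-p)/r_p\big).
\]
Thus $-\Delta f=E^{(p)}$ is equivalent to $-\Delta T_pf=E$. Put
\[
\alpha=\lambda^{-6},\qquad\theta=\lambda^{-70},\qquad\delta=\lambda^{-160},\qquad\eps_p=\frac{\sigma\lambda^{-K-3}e^{\Phi(p)}}{M_pr_p}.
\]
Then Proposition \ref{p:neck} applies to $P_p$, and $\lambda^{167-K}\leq\eps_p\leq\lambda^{507-K}$.

\medskip
{\bf Step 1. The correspondence.} Let $\mathcal S$ be the set of families $(g_p,m_p,E_p,t_p)$, indexed by the inner nodes, such that
\begin{itemize}
\item $g_p\in C(\de B_1)$, $|g_p-P_p|\leq\delta$ and $\Lip g_p\leq10$;
\item $\eps_p\leq m_p\leq\lambda^{62}\eps_p$ and $|t_p|\leq2\delta$;
\item $E_p$ is supported in $\overline B_{1/2}$ and $\Lip E_p\leq\eps_p$.
\end{itemize}
It is convex, and compact in the uniform topology. Given an element of $\mathcal S$, let $\tilde h_p$ and $\mu_p$ be given by Proposition \ref{p:neck} for $(g_p,t_p)$. Define
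\[
E_p'=\frac{m_p}{\max(m_p,|\mu_p|)}\big(\mu_p*\beta-|\mu_p|\beta\big),
\]
and let $t_p'$ be the point of $[-2\delta,2\delta]$ nearest to $t_p+m_p-|\mu_p|$. These depend continuously on the element of $\mathcal S$. Since $\mu_p$ is supported in $\overline B_\theta$, we have $\Lip E'_p\leq C\theta m_p\leq\eps_p$.

Next consider
\[
E=\Delta h_0+\sum_{p\text{ inner}}(E_p+\eps_p\beta)^{(p)} .
\]
It satisfies the hypothesis of Proposition \ref{p:solve}, by Proposition \ref{p:approx} and the bound on the number of nodes. For each solution $(v,\mathsf q)$ of \eqref{e:solve1}--\eqref{e:solve2}, put
\[
g'_p=T_p(h_0+v)|_{\de B_1},\qquad m'_p=\eps_p+\frac{\mathsf q_p}{M_pr_p}.
\]
Then $\eps_p\leq m'_p\leq\lambda^{62}\eps_p$.

Test \eqref{e:solve2} with a radial bump of integral $1$ and radius $s\sigma$, where $s\leq1/\lambda$. The corresponding average of $v$ is at most $Cs^{-53}\lambda^{58-K}e^\Phi$ in absolute value. The function $v$ is harmonic in $B_{2r_p}(p)\setminus\overline B_{r_p/2}(p)$. Hence $|v|\leq\lambda^{C_*-K}M_p$ within distance $r_p/4$ of $\de B_{r_p}(p)$, where $C_*$ is an absolute constant.

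We now fix $K$ so large that this bound and \eqref{e:quadric} give $|g'_p-P_p|\leq\delta$ and $\Lip g_p'\leq10$, and that $\lambda^{62}\eps_p\leq\delta^5$.

The families $(g'_p,m'_p,E'_p,t'_p)$ obtained in this way form a nonempty convex subset of $\mathcal S$. This correspondence has closed graph. Indeed, for our fixed weight, the solutions $v$ are bounded as distributions and have uniformly bounded Laplacians, so they are precompact in $C^1_{\rm loc}(B_3)$. By the Kakutani--Fan--Glicksberg theorem \cite{Fan} there is a fixed point.

\medskip
{\bf Step 2. Gluing.} Let $v$ be a solution which realizes the fixed point, and put $h=h_0+v$. If $t_p=-2\delta$, then $|\mu_p|=0<m_p$, so $t_p'>t_p$. If $t_p=2\delta$, then $|\mu_p|\geq c\delta^4>m_p$, so $t'_p<t_p$. Hence $|t_p|<2\delta$, and $|\mu_p|=m_p$. It follows that
\[
-\Delta T_ph=E_p+m_p\beta=\mu_p*\beta\quad\text{in }B_1,\qquad T_ph=\tilde h_p\quad\text{on }\de B_1 .
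\]
Since $\beta$ is radial, the Newtonian potential of $\mu_p-\mu_p*\beta$ vanishes outside $B_{1/2}$. By uniqueness for the Dirichlet problem this potential equals $\tilde h_p-T_ph$. So $\tilde h_p=T_ph$ in $B_1\setminus B_{1/2}$.

In $B_2$ the function $h$ is harmonic outside the balls $\overline B_{r_p/2}(p)$ around the inner nodes. Replace $h$ by $T_p^{-1}\tilde h_p$ in each $B_{r_p}(p)$, and call the result $\tilde h$. Then $u=\Pt{\nabla\tilde h}+\Pt{-\nabla\tilde h}$ defines a two-valued harmonic gradient on $B_2$.

\medskip
{\bf Step 3. Estimates.} We have $|\Delta v|+|\Delta h|\leq\sigma^{-2}\lambda^Ce^\Phi$. Together with the bound on the averages of $v$, this gives $|h|\leq\lambda^Ce^\Phi$. Interior estimates on balls of radius $\sigma/\lambda$, and Proposition \ref{p:neck}(c), then give $|u|\leq\sigma^{-1}\lambda^Ce^\Phi$.

Finally, an indefinite point $x\in B_1$ is mixed, so it lies within $C\sigma$ of an inner node $p$. Since $|\mu_p|\geq\eps_p\geq\lambda^{167-K}$, Proposition \ref{p:neck}(c) gives
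\[
\cH^1\big(\cB_u\cap B_{r_p}(p)\big)\geq c\,r_p\eps_p^{1/2}\geq\sigma\lambda^{-C}.
\]
The flux of $\nabla\tilde h$ through $\de B_{r_p}(p)$ has modulus $M_pr_p|\mu_p|\geq\sigma\lambda^{-K-3}e^{\Phi(p)}$. So $|u|e^{-\Phi}\geq\lambda^{-C}$ somewhere on that sphere.
\end{proof}

\end{document}
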